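# On the Gap Complexity of the Conditional Independence Implication Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makowski proved that conditional independence (CI) implication is co-NEXPTIME-hard for binary random variables. We show that this hardness depends neither on the cardinality bound nor on exact independence. It is NEXPTIME-hard to distinguish implications that have a binary counterexample from those that hold as an information inequality for all finite cardinalities: the conditional mutual information of the consequent is at most the sum of those of the antecedents. If the inequality is required only up to a cardinality bound given in binary, the counterexample can be made to violate it by a full bit. The resulting gap problem is co-NEXPTIME-complete, already for binary variables.

## 1 Introduction

The CI implication problem asks whether every distribution satisfying some given CI statements satisfies a further one. For variables of arbitrary finite cardinality it is undecidable, as shown by Li [11, 12] and by Kühne and Yashfe [10]. Bounding the cardinalities puts it in EXPSPACE [6, 13]. Makowski [13] proved that the bounded problem is co-NEXPTIME-hard, even for binary variables and disjoint statements. His reduction encodes a periodic tiling in the support of a distribution. Its analysis uses exact independence to obtain the tiling and the cardinality bounds to limit its size.

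An implication can hold in a much stronger sense: the conditional mutual information of its consequent may be bounded by the sum of those of its antecedents. Kenig and Suciu [9] study such relaxations, and not every valid implication has one [7, 9]. Without cardinality bounds, approximate implication is undecidable [17]. According to recent preprints, so is the validity of linear information inequalities [20, 21]. These statements do not restrict the cardinalities in a counterexample.

In this paper we show that the two extremes are hard to tell apart: failure for binary variables, and validity as an inequality for all cardinalities. One reduction thus gives hardness for every notion of validity in between, including that of [13]. We also determine the complexity of the bounded problem when a gap is promised.

We borrow the idea of a switch from Li [11], but use no tilings. The main new ingredient is a constant-size predicate that forces a switch to take both of its values, at every cardinality and with linear control of errors.

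## 2 Problem statement

All random variables have finite range, and logarithms are binary. For variables $X_1,\dots,X_N$ and a CI statement $\sigma=(A,B,C)$, let $h(\sigma)=I(X_A;X_B|X_C)$ be the *value* of $\sigma$. The value $h(\Sigma)$ of a list is the sum of the values of its members. A statement is *disjoint* if $A,B,C$ are pairwise disjoint. A functional dependency $H(Y|Z)=0$ is the statement $I(Y;Y|Z)=0$.

**Theorem 1.** *For every $L\in$ NEXPTIME, a word $w$ can be mapped in polynomial time to an implication $\Sigma\Rightarrow\tau$ between disjoint CI statements such that:*

1. *if $w\in L$, some distribution of binary variables has $h(\Sigma)=0<h(\tau)$;*
2. *if $w\notin L$, then $h(\tau)\le h(\Sigma)$ for all distributions, of any cardinalities.*

This contains the main theorem of [13], where item 2 says only that $h(\Sigma)=0$ implies $h(\tau)=0$ within the cardinality bounds.

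**Theorem 2.** *For every $L\in$ NEXPTIME, a word $w$ and an integer $K\ge2$, given in binary, can be mapped in polynomial time to a CI implication $\Sigma\Rightarrow\tau$ such that:*

1. *if $w\in L$, some distribution of binary variables has $h(\Sigma)=0$ and $h(\tau)=1$;*
2. *if $w\notin L$, then $h(\tau)\le h(\Sigma)$ whenever all cardinalities are at most $K$.*

This settles the following promise problem.

> **Gap CI Implication**
>
> **Input:** An implication $\Sigma\Rightarrow\tau$ on $N$ variables, and cardinality bounds $K_1,\dots,K_N$ in binary.
>
> **Question:** Accept if $h(\tau)\le h(\Sigma)$ for all distributions within the bounds. Reject if one of them has $h(\Sigma)=0$ and $h(\tau)\ge1$.

**Corollary 3.** *Gap CI Implication is co-NEXPTIME-complete. For every fixed $0<\gamma<1$, it remains so when all variables are binary and the threshold $1$ is replaced by $N^{1-\gamma}$.*

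The exponent is optimal, since $h(\tau)\le N$ for binary variables.

The violation in Theorem 1 may be doubly exponentially small, while the implication in Theorem 2 grows with $\log K$ and is not disjoint. We do not know whether a one-bit violation can be combined with item 2 of Theorem 1. Lemma 9 achieves this with a doubly exponential factor in front of $h(\Sigma)$.

We use two results of Babai, Fortnow and Lund [1]. For the nonadaptive form of the second, see also [3].

**(A)** The following problem is NEXPTIME-complete. Given a circuit $\psi$, decide whether some $f:\{0,1\}^\ell\to\{0,1\}$ satisfies $\psi(z,q_1,q_2,q_3,f(q_1),f(q_2),f(q_3))=1$ for all $z,q_1,q_2,q_3$.

**(B)** Every $L\in$ NEXPTIME has a polynomial-time verifier which, on input $w$ and random string $\rho$, reads positions $q_1(\rho),\dots,q_Q(\rho)$ of a proof $\pi:\{0,1\}^\ell\to\{0,1\}$. If $w\in L$, some proof is always accepted. Otherwise every proof is accepted with probability at most $1/2$.

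## 3 First part of the reduction

A *dependency formula* consists of inputs $u_1,\dots,u_n$, sets $S_p\subseteq[n]$ and a circuit $\varphi(u,v)$. A strategy chooses *tables* $v_p=f_p(u_{S_p})$, and its success probability is the probability that $\varphi=1$ for uniform $u$. Problem (A) has this form, with the extra requirement that its three tables coincide. For Theorem 2 we need a version with a gap.

**Lemma 4.** *For $L\in$ NEXPTIME, one can compute from $w$ in polynomial time a dependency formula whose best success probability is $1$ if $w\in L$, and at most $0.01$ otherwise.*

*Proof.* We first mask the queries in (B), following Beaver and Feigenbaum [2]. Take a field $\mathbb F$ of characteristic 2 and size $O(\ell)$ with distinct nonzero elements $\lambda_0,\dots,\lambda_\ell$. Choose $c_j$ with $p(0)=\sum_jc_jp(\lambda_j)$ for all polynomials $p$ of degree at most $\ell$, and an additive map $\theta:\mathbb F\to\mathbb F_2$ with $\theta(1)=1$. If $\tilde\pi$ is the multilinear extension of $\pi$, the functions $\pi_j(y)=\theta(c_j\tilde\pi(\lambda_jy))$ satisfy
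$$\pi(q)=\sum_j\pi_j(y+\lambda_j^{-1}q)\qquad\text{for all }y\in\mathbb F^\ell.$$
Put $e_{ij}=\lambda_j^{-1}q_i(\rho)$. Let the verifier also pick a uniform $y\in\mathbb F^\ell\cong\mathbb F_2^m$ and use $\sum_j\pi_j(y+e_{ij})$ as its $i$-th answer. For arbitrary $\pi_j$ and fixed $y$, these answers come from a single proof, so soundness is preserved.

The formula has inputs $\rho,y,y'$. Its tables are $g_{ijk}(\rho,y'_{\le k},y_{>k})$ for $0\le k<m$, and $g_{ijm}=\pi_j(y')$, the last being shared by all $i$. The circuit checks that:

- the verifier accepts the answers $\sum_jg_{ij0}$;
- $g_{ijk}=g_{ij,k-1}$ whenever $y'_k=(y+e_{ij})_k$.

If $w\in L$, the tables $g_{ijk}=\pi_j(y'_{\le k},(y+e_{ij})_{>k})$ always succeed.

Let $w\notin L$, and consider a strategy failing with probability $\beta$. Fix $i,j$ and substitute $y'=y+e_{ij}$. Then $(\rho,y'_{\le k},y_{\ge k})$ is uniform subject to the $k$-th equation, so $g_{ijk}\ne g_{ij,k-1}$ has probability at most $2\beta$. Hence $g_{ij0}=\pi_j(y+e_{ij})$ except with probability $2m\beta$. Soundness gives $\beta(1+2mQ(\ell+1))\ge1/2$. The conjunction of polynomially many copies, with separate inputs and tables, is the required formula. ∎

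## 4 Second part of the reduction

### 4.1 Preliminaries

A *predicate* is a list of CI statements. We describe each predicate together with an *intended distribution*, in which every variable is a bit or a tuple of bits. In all other distributions these bits may be replaced by arbitrary random variables. Sums of bits are taken modulo 2, and $Y[E]$ means $Y$ if the event $E$ holds and zero otherwise. Constants in $O(\cdot)$ are absolute.

The following inequalities are consequences of the chain rule and subadditivity:
$$I(Y;Z|W,V)\le I(Y;Z|W)+\min\{H(V|Y,W),\,H(V|Z,W),\,I(V;Y,Z|W)\},\tag{1}$$
$$I(Y;Z|W)\le I(Y;Z|W,V)+I(V;Y,Z|W),\tag{2}$$
$$I(Y_1,Y_2;Z_1,Z_2|W)\le I(Y_1;Z_1|W)+I(Y_2;Z_2|W)+I(Y_1,Z_1;Y_2,Z_2|W),\tag{3}$$
$$H(Y|T)+H(Z|T)\le H(F|T)+I(Y;Z|T)+H(Y,Z|F,T).\tag{4}$$
Since $H(F|T,Y)\ge H(F|T)-H(Y|T)$, inequality (4) gives
$$H(F|T)\le H(F|T,Y)+H(F|T,Z)+I(Y;Z|T)+H(Y,Z|F,T).\tag{5}$$

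In both theorems it suffices to obtain $h(\tau)\le\lambda h(\Sigma)$ for a polynomially bounded integer $\lambda$. Indeed, replace each antecedent $I(Y;Z|W)=0$ by $\lambda$ statements $I(Y;Z,U|W)=0$, each with its own new variable $U$, intended to be constant. This multiplies $h(\Sigma)$ by at least $\lambda$, preserves disjointness and makes all antecedents distinct.

### 4.2 Overview of the construction

All predicates share a pair $F=(x_1,x_2)$, intended to be two fair bits independent of all other randomness. A Boolean value is represented by which of two variables receives $F$. The entropy of $F$ that remains after some of these variables are revealed then plays the role of the probability of a conjunction.

Sections 4.3–4.5 represent Boolean values, random inputs and formulas in this way. Section 4.6 makes $2^n$ copies of an arbitrary distribution, one for each input, so that a definite part of $H(F)$ survives when every copy is forced to receive its own input. Section 4.7 fixes the table entries one at a time and concludes that $H(F)$ is small for a negative instance.

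### 4.3 Switches

A *switch* $b$ has a *seed* $D_b$ and two *pieces* $P_b^0,P_b^1$. In the intended distribution the seed determines a bit $b$, and $P_b^c=F[b=c]$. Its predicate is
$$\mathrm{SW}(b):\quad H(P_b^0,P_b^1|F,D_b)=H(F|P_b^0,P_b^1,D_b)=I(P_b^0;P_b^1|D_b)=0.$$

Adding variables to the condition never increases the value of a functional dependency. Other statements need protection. Call a statement $\sigma: I(Y;Z|W)=0$ *split* if, in the intended distribution, it holds and there are functions $F',F''$ of $(F,W)$ such that:

- $F'$ is a function of $(Y,W)$, and $F''$ is a function of $(Z,W)$;
- $F$ is a function of $(F',F'',W)$.

Two bits suffice for each of $F',F''$. For example, the last statement of SW is split, with $F'=P_b^0$ and $F''=P_b^1$. So is every true statement in which $Y$, $Z$ or $W$ contains $F$.

To *protect* a split statement against a piece $P=P_b^c$, we add new variables $P',P''$, intended to be $F'[b=c]$ and $F''[b=c]$, and the predicate
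$$\begin{aligned}\mathrm{PROT}(\sigma,P):\quad &H(P'|Y,W,D_b)=H(P''|Z,W,D_b)=0\\ \wedge\ &H(P',P''|P,W,D_b)=H(P|P',P'',W,D_b)=0.\end{aligned}$$
It holds in the intended distribution.

**Lemma 5.** *In any distribution, if the tuples $Y^*$, $Z^*$ and $T$ contain $Y$, $Z$ and $(W,D_b)$ respectively, then*
$$I(Y^*;Z^*|T,P)\le I(Y^*;Z^*|T)+h(\mathrm{PROT}(\sigma,P)).$$

*Proof.* Add $P'$, $P''$ and $P$ to the condition in this order, using (1). Then remove $(P',P'')$ using (2). The four costs are bounded by the four statements of PROT. ∎

### 4.4 Coins

A *coin* is a switch $u$ with seed $D=(d_1,d_2)$, intended to be two fair bits, and $u=d_1+d_2$. It has one variable for each Boolean function of $(x_1,x_2,d_1,d_2)$, including the coordinates of $F$, $D$, $P_u^0$ and $P_u^1$. The predicate $\mathrm{COIN}(u)$ lists all functional dependencies among these variables that hold in the intended distribution, and all split statements among them. It has constant size and includes $\mathrm{SW}(u)$.

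A random variable $T$ is *$\delta$-harmless* for the coin if every statement of COIN has value at most $\delta$, both as written and with $T$ added to its condition. We will use the following criterion.

**(H)** Let $T$ consist of a tuple $\Theta$ and $k$ pieces whose seeds lie in $\Theta$. Suppose that all split statements of the coin are protected against these pieces, and that COIN and each of these PROT predicates have value at most $\varepsilon$. Then $T$ is $\delta$-harmless for $\delta=I(\Theta;F,D)+(k+2)\varepsilon$.

Indeed, adding $\Theta$ to a condition costs at most $I(\Theta;F,D)+\varepsilon$ by (1), and each piece costs at most $\varepsilon$ by Lemma 5.

The next proof uses the pair $(x\wedge d,\,x\vee d)$, known from violations of the Ingleton inequality [15]. Two such pairs yield a common bit after a public parity check, as in secret key agreement [16].

**Lemma 6.** *Let $T$ be $\delta$-harmless for the coin.*

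*(a) There are variables $A,B$ of the coin and $W\in\{d_1,d_2\}$ such that $H(A|D,P_u^1)=0$, $H(B|D,P_u^0)=0$ and $I(A;B|F,W)=0$ belong to COIN, and*
$$H(F|T)\le64\,I(A;B|W,T)+O(\delta).$$

*(b) For both $c\in\{0,1\}$ we have $H(F|T)\le64\,I(P_u^c;F|D,T)+O(\delta)$.*

*Proof.* Throughout the proof all quantities are conditioned on $T$, and $\lesssim$ allows an error $O(\delta)$. Variables are named by their intended values. Put
$$A_k^c=(x_k+c)\wedge d_k,\qquad B_k^c=(x_k+c)\vee d_k,\qquad U=(x_1+d_1,\;x_2+d_2,\;d_1+d_2).$$
Fix $a\in\{0,1\}^3$. Let $(Y_1,Z_1)=(A_1^{a_1},B_1^{a_1})$. Let $(Y_2,Z_2)$ be $(A_2^{a_2},B_2^{a_2})$ if $a_3=1$, and $(1+B_2^{a_2},1+A_2^{a_2})$ otherwise.

In the intended distribution $Y_k\le Z_k$, with equality exactly when $U_k=a_k$. If both are equalities, then $Y=(d_1,\,d_2+1+a_3)$. Hence the parities $G=Y_1+Y_2$ and $G'=Z_1+Z_2$ are both 1 exactly when $U=a$. It follows that
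$$E_a:=d_1[U=a]=Y_1GG'=Z_1GG',$$
and that $(G,G')$ is a function of $U$ and $E'_a:=d_1[U\ne a]$.

The statement $I(E_a;E_a'|U)=0$ is split, with $(F',F'')=(E_a,E'_a)$. So is $I(x_1,d_1;x_2,d_2)=0$, with $(F',F'')=(x_1,x_2)$. Therefore
$$\begin{aligned}H(E_a|U)&\lesssim H(E_a|U,E'_a)\lesssim H(E_a|G,G')\lesssim I(Y;Z|G,G')\\&\lesssim I(Y;Z)\lesssim I(A_1^{a_1};B_1^{a_1})+I(A_2^{a_2};B_2^{a_2}).\end{aligned}$$
The third step holds because $E_a$ is determined by each of $Y,Z$ given $(G,G')$. The last two steps use (1) and (3).

The statement $I(x_k;U)=0$ is split, with $(F',F'')=(x_k,\,x_1+x_2)$. Moreover, $x_k$ is determined by $U$ and the eight bits $E_a$. Thus $H(x_k)\lesssim\sum_aH(E_a|U)$, and
$$H(F)\lesssim8\sum_{k,c}I(A_k^c;B_k^c).$$

Fix $k,c$ giving the largest of these four terms, and put $W=d_{3-k}$. The statements
$$I(F,d_k;W)=0,\qquad I\big((F,d_k)[W=0];\,(F,d_k)[W=1]\,\big|\,W\big)=0$$
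are split, the second with $F'=F[W=0]$ and $F''=F[W=1]$. By (2) and (3),
$$I(A_k^c;B_k^c)\lesssim\sum_{e\in\{0,1\}}I\big(A_k^c[W=e];\,B_k^c[W=e]\,\big|\,W\big).$$
Take the larger term. In the intended distribution, its first variable is a function of $(D,P_u^{1+e})$ and its second is a function of $(D,P_u^e)$. For each value of $(F,W)$, one of the two is constant. Naming them $A,B$ in the appropriate order proves (a).

For (b), use $I(A;B|F,W)\lesssim0$ and $I(D;F)\lesssim0$ to get
$$I(A;B|W)\lesssim I(A;F|W)\lesssim I(D,P_u^1;F|W)\lesssim I(P_u^1;F|D).$$
The same argument applies to $B$ and $P_u^0$. ∎

### 4.5 Formulas

Let $\varphi$ be a circuit on switches, and let $\Omega$ be a tuple containing their seeds. Write $\varphi$ with binary AND and OR gates over literals $b=c$. Associate the piece $P_b^c$ with such a literal, and a new variable $P_g$, intended to be $F[g=1]$, with each gate $g$. The predicate $\mathrm{CIRC}(\varphi)$ states $H(P_g|F,\Omega)=0$ for each gate, together with
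$$\begin{aligned}H(P_g|P_{g'},\Omega)=H(P_g|P_{g''},\Omega)&=0&&\text{if }g=g'\wedge g'',\\ H(P_g|P_{g'},P_{g''},\Omega)&=0&&\text{if }g=g'\vee g''.\end{aligned}$$
We write $P_\varphi$ for the variable of the output gate. The *false pieces* of an assignment $\beta$ are the pieces $P_b^{1-\beta_b}$.

**Lemma 7.** *If $\varphi(\beta)=0$, then in any distribution the entropy of $P_\varphi$ given $\Omega$ and the false pieces of $\beta$ is at most $h(\mathrm{CIRC}(\varphi))$.*

*Proof.* Apply the chain rule to the gates that are false under $\beta$, in topological order. A false AND gate has a false input, and a false OR gate has two. ∎

For a dependency formula $\Phi$ with circuit $\varphi$, take coins $u_i$ with seeds $D_i$ and switches $v_p$ with seeds $D_{S_p}$. Put $\Omega=(D_1,\dots,D_n)$ and
$$\begin{aligned}\mathrm{FORM}(\Phi):\quad&\bigwedge_i\big(\mathrm{COIN}(u_i)\wedge I(D_i;F,D_1,\dots,D_{i-1})=0\big)\\ \wedge\ &\bigwedge_p\mathrm{SW}(v_p)\ \wedge\ \mathrm{CIRC}(\varphi)\ \wedge\ H(F|P_\varphi,\Omega)=0.\end{aligned}$$
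A strategy that always succeeds gives an intended distribution satisfying FORM. Every statement is a functional dependency or is split, and this classification does not depend on the strategy.

Now let $\psi$ be an instance of (A). Its inputs are the bits of $(z,q_1,q_2,q_3)$, and $S_1,S_2,S_3$ are the disjoint sets of positions of $q_1,q_2,q_3$. The predicate $\mathrm{SAT}_\psi$ consists of FORM for this formula and the following.

- CIRC for the condition "$q_1,q_2,q_3$ are not all equal", with output variable $P_{\ne}$.
- The statement $I(V^0;V^1|P_{\ne},\Omega)=0$, where $V^c=(P_{v_1}^c,P_{v_2}^c,P_{v_3}^c)$.
- Protection of the split statements of each coin against the pieces of all other coins.
- For each $p$, protection of $I(P_{v_p}^0;P_{v_p}^1|D_{S_p})=0$ against the pieces of all $u_i$ with $i\notin S_p$ and all $v_{p'}$ with $p'\ne p$.

If $f$ solves $\psi$, the intended distribution with $v_p=f(q_p)$ satisfies $\mathrm{SAT}_\psi$. For the second item, given $\Omega$, either $P_{\ne}=F$ or one of $V^0,V^1$ is zero.

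### 4.6 Copying the coins

Fix an arbitrary distribution. Let $\varepsilon=h(\mathrm{SAT}_\psi)$, and let $s$ be the total number of variables and statements. The *scope* of a variable is:

- $\emptyset$ for $F$;
- $\{i\}$ for the other variables of the coin $u_i$;
- $S_p$ for the pieces of $v_p$;
- $[n]$ for all remaining variables.

The next lemma uses an asymmetric form of the copying argument of Zhang and Yeung [19, 5].

**Lemma 8.** *There are jointly distributed copies of the whole family of variables, indexed by $\alpha\in\{0,1\}^n$, each with the original law, such that two copies share a variable whenever their indices agree on its scope. They can be chosen to satisfy the following. Let $\Theta$ consist of all copies of the seeds. Let $T$ consist of $\Theta$ and, for all $i$ and $\alpha$, the piece $P_{u_i}^{1-\alpha_i}$ of copy $\alpha$. Then*
$$I(F;\Theta)\le2^{O(s)}\varepsilon,\qquad H(F)\le64^nH(F|T)+2^{O(s)}\varepsilon.$$

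*Proof.* We construct copies indexed by $\{0,1\}^k$ by induction on $k$. Define $\Theta_k$ and $T_k$ as in the statement, using only the coins $i\le k$. Put
$$\Delta_k=H(F)+H(\Theta_k)+\sum_{i>k}H(D_i)-H(F,\Theta_k,D_{k+1},\dots,D_n),$$
so that $\Delta_0\le\varepsilon$. In the induction step, $\lesssim$ allows an error $O(\delta)$, where $\delta=\Delta_k+s2^n\varepsilon$.

Write $u=u_{k+1}$ and $D=D_{k+1}$. Let $R$ collect all existing copies of variables whose scope omits $k+1$, and let $Z$ collect the others. The tuple $R$ contains $F$ and $T_k$. Each of its members has entropy at most $\varepsilon$ given $F$ and the seeds in $R$. Hence $I(D;R)\lesssim0$.

Each piece in $T_k$ lies in a copy that also contains the coin $u$. By (H), $T_k$ is $O(\delta)$-harmless for $u$. Take $A,B,W$ from Lemma 6(a).

Conditionally on all existing variables, sample independently

- $Z^0$ from the law of $Z$ given $(R,W,A)$;
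- $Z^1$ from the law of $Z$ given $(R,W,B)$.

Both $(R,Z^0)$ and $(R,Z^1)$ have the law of $(R,Z)$. They provide the copies whose indices end in 0 and in 1. The tuple $Z^0$ retains the values of $W,A$, and $Z^1$ retains those of $W,B$.

Let $D^0,D^1$ be the two copies of $D$. By data processing and (1),
$$I(D^0;D^1|R,W)\le I(A;B|R,W)\le I(A;B|F,W)+I(D;R)+H(A,B|F,D)\lesssim0.$$
Together with $I(D;R)\lesssim0$, the chain rule gives
$$I(D^1;R,D^0|W)\lesssim0,\qquad I(D^0,D^1;R)\lesssim0.\tag{6}$$
In particular, $\Delta_{k+1}\le\Delta_k+I(D^0,D^1;R)=O(\delta)$.

Let $P$ be the copy of $P_u^1$ in $Z^0$, and $Q$ the copy of $P_u^0$ in $Z^1$. Put $T'=(T_k,D^0,D^1)$, so that $T_{k+1}=(T',P,Q)$. Then
$$\begin{aligned}I(A;B|W,T_k)&\lesssim I(P,D^0;Q,D^1|W,T_k)\\&=I(D^0;D^1|W,T_k)+H(P_u^1|D,T_k)+H(P_u^0|D,T_k)-H(P,Q|T')\\&\lesssim H(F|T_k)-H(P,Q|T')\\&\lesssim H(F|T')-H(P,Q|T')\;\le\;H(F|T_{k+1}).\end{aligned}$$
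The third line uses (6), (4) and harmlessness. The fourth uses (6).

Lemma 6(a) now yields $H(F|T_k)\lesssim64H(F|T_{k+1})$. Since $\delta$ grows by a constant factor in each of the $n\le s$ steps, both claims follow. ∎

### 4.7 Final construction

The next proof uses the fact that each piece is compatible with at least one of the three tables. This resembles the use of an additional prover to enforce commutation in entangled games [8].

**Lemma 9.** *If $\psi$ has no solution, every distribution satisfies $H(F)\le2^{2^{O(s)}}h(\mathrm{SAT}_\psi)$.*

*Proof.* Take the copies from Lemma 8, and let $\lesssim$ allow an error $2^{O(s)}\varepsilon$. For $q\in\{0,1\}^\ell$, let $V_q^c$ be the copy of $V^c$ at an index $\alpha=(z,q,q,q)$. It does not depend on $z$. For a partial function $g$ from $\{0,1\}^\ell$ to $\{0,1\}$, let $T_g$ consist of $T$ and all $V_q^{1-g(q)}$ with $q\in\operatorname{dom}g$. We claim that
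$$I(V_q^0;V_q^1|T_g)\lesssim0\qquad\text{for all }q\text{ and }g.\tag{7}$$

Work in the copy $\alpha=(z,q,q,q)$, where $I(V_q^0;V_q^1|P_{\ne},\Omega)\le\varepsilon$. By (1), adding $\Theta$ to the condition costs at most
$$I(\Theta;F)+H(V_q^0,V_q^1,P_{\ne}|F,\Omega)\lesssim0.$$

Next add the $2^{O(s)}$ pieces of $T_g$ one by one. The scope of such a piece is disjoint from some $S_p$. Hence some copy contains both this piece and the $p$-th components of $V_q^0$ and $V_q^1$. Lemma 5, applied with the PROT predicate of that copy, bounds the cost by $\varepsilon$.

Finally, $T$ contains the coin pieces of copy $\alpha$ that are false for the assignment $\alpha$. Lemma 7 gives $H(P_{\ne}|T)\le\varepsilon$, so $P_{\ne}$ can be removed from the condition by (2). This proves (7).

Let $g_0,g_1$ be the two extensions of $g$ to a new argument $q$. By (5) and (7),
$$H(F|T_g)\lesssim H(F|T_{g_0})+H(F|T_{g_1}).$$
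If $g$ is total, it fails on some input $\alpha=(z,q_1,q_2,q_3)$. Then $T_g$ contains, in copy $\alpha$, all false pieces of the rejected assignment $(\alpha,g(q_1),g(q_2),g(q_3))$. Lemma 7 and the last statement of FORM give $H(F|T_g)\le\varepsilon$.

Summing over a binary tree of depth $2^\ell$, we obtain $H(F|T)\le2^{2^{O(s)}}\varepsilon$. Lemma 8 completes the proof. ∎

The doubly exponential factor is removed by the following lemma, proved in Section 5.

**Lemma 10.** *In time polynomial in $r\ge1$ one can construct a predicate $\mathrm{DAMP}_r$ and a statement $\tau_r$, on $F$ and new variables, such that $h(\mathrm{DAMP}_r)=0<h(\tau_r)$ in the intended distribution, while every distribution satisfies*
$$h(\tau_r)\le2^{1-2^r}H(F)+O(r)\,h(\mathrm{DAMP}_r).$$

*Proof of Theorem 1, except for disjointness.* Reduce $w$ to an instance $\psi$ of (A). Take $\Sigma=\mathrm{SAT}_\psi\wedge\mathrm{DAMP}_r$ and $\tau=\tau_r$, where $r=O(s)$ is large enough to cancel the factor in Lemma 9. If $w\in L$, the intended distribution is a binary counterexample. Otherwise $h(\tau)\le O(s)\,h(\Sigma)$ in every distribution, which suffices by Section 4.1. ∎

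## 5 Construction of DAMP predicates

We square a probability $r$ times. Fix a constant $\kappa$ with $(63/64)^\kappa\le2^{-26}$. The intended distribution starts with $b_0=1$. For each $j<r$, take fresh coins $u_j,u_{j1},\dots,u_{j\kappa}$ and fresh independent bits $e_j,e'_j$, each with the law of $b_j$. Put
$$b_{j+1}=e_j\wedge e'_j\wedge\bigwedge_ku_{jk},\qquad (y_j,y'_j)=\begin{cases}(e_j,e'_j)&\text{if }u_j=1,\\(b_j,b_j)&\text{if }u_j=0.\end{cases}$$
Every bit other than a coin is a switch whose seed is intended to be the bit itself. Let $\Omega$ collect all these seeds, and let $D'_{\ge j}$ collect those of $e'_j,\dots,e'_{r-1}$. The predicate $\mathrm{DAMP}_r$ consists of the following statements, all true in the intended distribution.

1. SW for each switch, COIN for each coin, and $I(F;\Omega)=0$.
2. Protection of the split statements of each coin against all pieces of the other switches.
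3. Independence of $D_{u_j}$ from $(D_a,D'_{\ge j})$ for $a\in\{e_j,y_j\}$, and from $(D_a,D'_{\ge j+1})$ for $a\in\{e'_j,y'_j\}$.
4. Independence of $D_{u_{jk}}$ from $(D_{e_j},D'_{\ge j},D_{u_{j1}},\dots,D_{u_{j,k-1}})$.
5. One functional dependency for each of these Boolean implications: $e_j\wedge u_j\to y_j$; $\;y_j\wedge\neg u_j\to b_j$; the same two with $e'_j,y'_j$; and $b_{j+1}\to a$ for each conjunct $a$ of $b_{j+1}$. The dependency says that $\Omega$ and the false pieces of the premises determine the false piece of the conclusion.

Here the false piece of a literal $b=c$ is $P_b^{1-c}$. The statement $\tau_r$ is $H(F|\Omega,P_{b_r}^0)=0$. Its intended value is $2\,\mathbf P(b_r=1)>0$.

*Proof of Lemma 10.* Put $\varepsilon=h(\mathrm{DAMP}_r)$, and let $\lesssim$ allow an error $O(r\varepsilon)$. For a conjunction $C$ of literals, let $m(C)$ be the entropy of $F$ given $\Omega$ and the false pieces of $C$. By item 5, replacing premises by their conclusion decreases $m$ by at most $\varepsilon$.

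Suppose that item 3 or 4 declares the seed of a coin $u$ independent of the seeds of $C$. Let $T$ consist of the seeds and false pieces of $C$. By (H), it is $O(r\varepsilon)$-harmless for $u$. Item 1 gives $H(F|T)-m(C)=I(F;\Omega|T)\lesssim0$. Hence Lemma 6(b) yields the first of the inequalities
$$m(C\wedge u=c)\lesssim\tfrac{63}{64}\,m(C),\qquad m(C)\lesssim64\,m(C\wedge u=c)\qquad(c=0,1).\tag{8}$$
By (1) and Lemma 5, the two pieces of $u$ have mutual information $O(r\varepsilon)$ given $\Omega$ and the false pieces of $C$. So (5) gives $m(C)\lesssim m(C\wedge u)+m(C\wedge\neg u)$, and the second inequality follows from the first.

Let $C$ be a conjunction of some of $e'_j,\dots,e'_{r-1}$. By (8) and item 5,
$$\begin{aligned}m(C\wedge e_j)&\lesssim2^6m(C\wedge e_j\wedge u_j)\lesssim2^6m(C\wedge y_j)\\&\lesssim2^{12}m(C\wedge y_j\wedge\neg u_j)\lesssim2^{12}m(C\wedge b_j).\end{aligned}$$
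If $C$ omits $e'_j$, the same argument gives $m(C\wedge e'_j)\lesssim2^{12}m(C\wedge b_j)$.

Put $p_j=2^{1-2^j}$. We show by induction that, for a large absolute constant $M$ and all such $C$,
$$m(C\wedge b_j)\le p_jm(C)+Mr\varepsilon.$$
This is trivial for $j=0$. If $C$ uses only $e'_{j+1},\dots,e'_{r-1}$, then
$$\begin{aligned}m(C\wedge b_{j+1})&\lesssim2^{-26}m(C\wedge e'_j\wedge e_j)\lesssim2^{-14}m(C\wedge e'_j\wedge b_j)\\&\le2^{-14}\big(p_jm(C\wedge e'_j)+Mr\varepsilon\big)\\&\lesssim\tfrac14p_jm(C\wedge b_j)+2^{-14}Mr\varepsilon\\&\le p_{j+1}m(C)+\tfrac12Mr\varepsilon.\end{aligned}$$
The first step uses item 5 and $\kappa$ applications of (8). The hidden errors do not depend on $M$, so they total at most $\frac12Mr\varepsilon$ when $M$ is large. Taking $j=r$ and $C$ empty proves the lemma. ∎

## 6 Bounded cardinalities

We now prove Theorem 2. The idea is that, on a negative instance, some switch must usually divide $F$ into two nonconstant pieces. Revealing the larger piece shrinks $H(F)$ by a constant factor, and this cannot happen many times.

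Put $\Lambda=2\lceil\log K\rceil$. The only cardinality bound we use is that $F$ has at most $2^\Lambda$ values.

Let $H_2$ be the binary entropy function, and put $\nu(Y)=1-\max_y\mathbf P(Y=y)$. Lower-case conditions denote fixed values. We use three facts:
$$\nu(Y,Z)\le\nu(Y)+\nu(Z),\qquad\nu(Y)\le\nu(Z)+H(Y|Z),\tag{9}$$
$$\mathbf E\,|\nu(Y|z,w)-\nu(Y|w)|\le\sqrt{I(Y;Z|W)},\tag{10}$$
$$I(Y;F)\le H_2(\nu(Y))+\nu(Y)\Lambda.\tag{11}$$
The first follows from the union bound and $\nu(Y)\le H(Y)$, and the second from Pinsker's inequality. For the third, condition on whether $Y$ takes its most likely value.

### 6.1 Nearly constant variables

Let $x_3$ be a new variable, intended to be $x_1+x_2$. The predicate TRIPLE [18, 11] says that $x_1,x_2,x_3$ are pairwise independent and that any two determine the third. Its three independence statements are split.

**Lemma 11.** *There are absolute constants $c_0,c_1>0$ such that, if $\nu(F)\le c_0$ and $h(\mathrm{TRIPLE})\le c_0$, then $\nu(F)\le H_2(\nu(F))\le c_1h(\mathrm{TRIPLE})$.*

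*Proof.* Take $c_0=10^{-3}$. Let $p=\nu(x_i)$ be the largest of the three values $\nu(x_k)$, and assume $p>0$. By (9), $p\le2c_0$ and $\nu(F)\le2p$. Let $E_k$ be the event that $x_k$ differs from its most likely value.

Suppose that $\mathbf P(E_i\cap E_k)\ge p/3$ for some $k\ne i$. This event has probability at most $p^2$ under the product of the marginals. Data processing for relative entropy gives $I(x_i;x_k)\ge\frac p3\log\frac1{3\mathrm ep}$.

Otherwise $E_i$ occurs alone with probability at least $p/3$. The other two variables take their most likely values with probability at least $1/2$. Given these values, $E_i$ has probability in $[p/3,2p]$. So the entropy of $x_i$ given the other two is at least $\frac12H_2(p/3)$.

In both cases $H_2(2p)=O(h(\mathrm{TRIPLE}))$. ∎

### 6.2 Blocks

Take the formula of Lemma 4, with $n$ inputs, and put $\gamma_0=c_0/(200\Lambda)$. Replace each input by the sum of $\mu$ new inputs, where $\mu$ is polynomially bounded and $n(1-\gamma_0)^\mu\le0.01$. A table that could see an input now sees all its summands. A *block* is a copy of FORM for this formula, with new variables except for $F$.

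Let $s$ now denote the number of switches in a block, coins included. Choose $\eta$, inverse polynomial in $|w|$ and $\Lambda$, with $\eta\le c_0/(8s)$ and $H_2(\eta)+\eta\Lambda\le c_0/200$. Then let $\delta$ be a sufficiently small inverse polynomial.

**Lemma 12.** *Suppose that $w\notin L$, the block has value at most $\delta$, and $\nu(F)\ge c_0$. Then, with probability at least $0.9$ over the value $\omega$ of its seeds, some switch has $\nu(P_b^c|\omega)\ge\eta/2$ for both $c$.*

*Proof.* Call $c$ *active* for $b$ at the seed value $d$ if $\nu(P_b^c|D_b=d)\ge\eta$. For a coin $u$, Lemma 6(b) gives $I(P_u^c;F|D_u)\ge c_0/100$. By (11), the seed values at which $c$ is inactive contribute at most $c_0/200$. So each $c$ is active with probability at least $\gamma_0$.

Assign to each switch an active value $\beta_b$, or 0 if there is none. Break ties by an independent fair bit for coins, and in favor of 0 for tables.

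First suppose that the seeds of the coins are drawn from the product of their marginals. The coin values are then independent, and each takes either value with probability at least $\gamma_0/2$. So the vector of the $n$ sums is within $0.01$ of uniform in total variation. For each sum, sample its seeds and tie-breaking bits in advance, once conditioned on the sum being 0 and once on its being 1. With these samples fixed, each table depends only on the sums it is allowed to see. By Lemma 4, the assignment $\beta$ is rejected with probability at least $0.98$. By Pinsker's inequality, it is rejected with probability at least $0.97$ under the true law of the seeds.

We have $I(F;\Omega)\le\delta$ and $I(P_b^c;\Omega|D_b)\le2\delta$. By (10) and Markov's inequality, the following hold together except with probability $0.01$:

- $\nu(F|\omega)\ge c_0/2$;
- $|\nu(P_b^c|\omega)-\nu(P_b^c|d_b)|\le\eta/2$ for all pieces;
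- given $\omega$, CIRC and the last statement of FORM have total value at most $c_0/4$.

Suppose that these hold and $\beta$ is rejected. Lemma 7 and (9) give $\sum_b\nu(P_b^{1-\beta_b}|\omega)\ge c_0/4$. Some term is at least $2\eta$, so $1-\beta_b$ is active for that switch. Then $\beta_b$ is active as well, and the second item gives the conclusion. ∎

### 6.3 Chaining the blocks

Let $\Sigma_0=\mathrm{TRIPLE}$. To form $\Sigma_j$, add to $\Sigma_{j-1}$ a new block, with seeds $\Omega_j$ intended to be independent of all earlier variables. For each split statement $I(Y;Z|W)=0$ of $\Sigma_{j-1}$ that is not a functional dependency, also add:

- the statement $I(Y;Z|W,\Omega_j)=0$, which is again split;
- its protection against both pieces of every switch of the new block.

All statements remain functional dependencies or split. The number of statements that are not functional dependencies at most doubles in each step, apart from those of the new block. Hence $\Sigma_t$ has polynomial size for $t=O(\log\Lambda)$.

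**Lemma 13.** *Suppose that $w\notin L$, $h(\Sigma_j)=\varepsilon\le\delta$ and $\nu(F)\ge c_0$. After conditioning on a suitable event, we have $h(\Sigma_{j-1})\le10\varepsilon$ and $\nu(F)\ge c_0$, and $H(F)$ is at most $3/4$ of its former value.*

*Proof.* For each value $\omega$ of $\Omega_j$, choose a switch as in Lemma 12, or any switch if there is none. Let $P$ be its piece of larger entropy given $\omega$, and $\bar P$ the other piece. We condition on a random pair $(\omega,p)$, where $p$ is the value of $P$. Four things can go wrong.

1. The conclusion of Lemma 12 fails. This has probability at most $0.1$.

2. The conditional value of $\Sigma_{j-1}$ exceeds $10\varepsilon$. Functional dependencies do not increase on average. Each other statement is bounded on average by the statements added for it, by Lemma 5 applied given $\omega$. So the expected value is at most $\varepsilon$, and this event has probability at most $0.1$.

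3. We have $H(F|\omega,p)>\frac34H(F)$. By (1), $I(P_b^0;P_b^1|\Omega_j)=O(\delta)$ for every switch of the block. Using SW and then (4),
$$\mathbf E\,H(F|\omega,p)\le\mathbf E\,H(\bar P|\omega)+O(s\delta)\le\tfrac12H(F)+O(s\delta)\le0.51H(F),$$
since $H(F)\ge c_0$. So this event has probability at most $0.68$.

4. We have $\nu(F|\omega,p)<\nu(\bar P|\omega)-\eta/4$. By (9), $\nu(F|\omega,p)\ge\nu(\bar P|\omega,p)-H(\bar P|F,\omega,p)$. Applying (10) and summing over all pieces bounds the probability by $O(s\sqrt\delta/\eta)\le0.01$.

These probabilities total less than 1, so some pair avoids all four events. For this pair, $\nu(F|\omega,p)\ge\eta/4>10c_1\delta$, while TRIPLE has conditional value at most $10\delta\le c_0$. Lemma 11 forces $\nu(F|\omega,p)>c_0$. ∎

*Proof of Theorem 2.* Let $t$ be least with $(3/4)^t\Lambda<c_0$. Take $\Sigma=\Sigma_t$, and let $\tau$ be $H(x_1)=0$. If $w\in L$, the intended distribution has $h(\Sigma)=0$ and $h(\tau)=1$.

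Let $w\notin L$ and $\varepsilon=h(\Sigma)$. If $\varepsilon\ge10^{-t}\delta$, then $h(\tau)\le\Lambda\le(10^t\Lambda/\delta)\varepsilon$.

Otherwise we must have $\nu(F)<c_0$. If not, $t$ applications of Lemma 13 would give a distribution with $c_0\le\nu(F)\le H(F)\le(3/4)^t\Lambda$, contrary to the choice of $t$. So (11) and Lemma 11 give $h(\tau)\le H(F)\le(1+\Lambda)c_1\varepsilon$.

Both factors are polynomial in $|w|$ and $\Lambda$, which suffices by Section 4.1. ∎

*Proof of Corollary 3.* Hardness is Theorem 2 with $K=2$. To enlarge the gap, let that implication have $N_0$ variables and take $r\ge N_0^{1/\gamma}$ copies on separate variables. As the consequent, state that the $r$ copies of $x_1$ have joint entropy zero. The inequality is preserved by subadditivity, and the intended violation is $r\ge(rN_0)^{1-\gamma}$.

For membership, a distribution within the bounds is a table of exponentially many probabilities. By the standard continuity bound for entropy, rounding them to polynomially many bits changes $h(\tau)-h(\Sigma)$ by less than $1/4$. A nondeterministic exponential-time machine guesses such a rounded distribution, computes this difference to within $1/8$, and accepts if the result exceeds $1/2$. It solves the complementary promise problem. ∎

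## 7 Conversion to disjoint CI

It remains to make the statements in Theorem 1 disjoint. As in [11, 13], we use three copies of each variable, but we must now preserve an inequality.

For an entropy function $h$ on a ground set $J$, its *tight part* is
$$g(S)=h(S)-\sum_{i\in S}\big(h(J)-h(J\setminus\{i\})\big).$$
Matúš and Csirmaz [14, Theorem 1 of the arXiv version] proved that $g$ is a limit of entropy functions; see also Chan [4]. Thus $g$ satisfies every linear information inequality. By its definition, $g$ agrees with $h$ on disjoint statements, and under $g$ each variable is determined by all the others.

*End of the proof of Theorem 1.* Let $\Sigma\Rightarrow\tau$ be the implication from Section 4.7. Replace each variable $X_i$ by $X_{i1},X_{i2},X_{i3}$, and each statement $\sigma=(A,B,C)$ by
$$\sigma'=(A\times\{1\},\,B\times\{2\},\,C\times\{3\}).$$
For all $i$ and all $a\ne b$, add the antecedent $I(X_{ia};R_{iab}|X_{ib})=0$, where $R_{iab}$ consists of all variables other than these two. The resulting implication $\Sigma'\Rightarrow\tau'$ is disjoint. A binary counterexample carries over by making the three copies equal.

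Let $w\notin L$, and consider any distribution of the new variables. Let $g$ be the tight part of its entropy function, and $\varepsilon$ the total value of the added antecedents. Under $g$, the conditional entropy of $X_{ia}$ given $X_{ib}$ equals the value of the corresponding added antecedent. Therefore $|g(S)-g(S')|\le\varepsilon$ whenever $S$ and $S'$ contain copies of the same original variables.

Let $g_1$ be the restriction of $g$ to the first copies. We obtain $|h(\sigma')-g_1(\sigma)|\le4\varepsilon$ for every original statement $\sigma$. Since $g_1$ is a limit of entropy functions, Section 4.7 gives $g_1(\tau)\le\lambda g_1(\Sigma)$ with $\lambda$ polynomial. Hence $h(\tau')\le\lambda'h(\Sigma')$ with $\lambda'$ polynomial. Section 4.1 removes this factor while preserving disjointness. ∎
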